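\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}

\begin{document}

\title{Snowflake flipping for lozenge tilings: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byun showed that flipping the central triangular hole of a hexagon with unit
holes on three crossing lines multiplies its number of lozenge tilings by a
ratio of Pochhammer symbols. The known proofs rest on determinants or on
graphical condensation. We give a short proof that uses neither and quotes no
enumeration result. Its one counting principle is that the integers in an
interval average to the midpoint. The formula for cyclically symmetric tilings
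comes out of the same computation.
\end{abstract}

\maketitle

\section{Introduction}

Lozenge tilings of a lattice hexagon with sides $a,b,c,a,b,c$ are pictures of
plane partitions in an $a\times b\times c$ box \cite{DT}. By a theorem of
MacMahon \cite{Ma}, their number is
\begin{equation}
\prod_{i=1}^{a}\prod_{j=1}^{b}\frac{i+j+c-1}{i+j-1}.
\end{equation}
Product formulas have since been found for many hexagons with holes, for
instance for a hexagon whose central triangle is missing \cite{CEKZ}.

In a more recent group of results, what factors is the ratio of two tiling
numbers, even when neither number does. The shuffling theorem of Lai and Rohatgi
\cite{LR} and the bowtie squeezing theorem of Ciucu, Lai and Rohatgi \cite{CLR}
are of this kind. Byun \cite{By} deduced both from one identity, the
\emph{snowflake flipping theorem} (Theorem~\ref{main} below). His paper closes
with the question of whether this identity has a simpler proof.

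We know of two proofs. Byun cuts the region into three parallelograms, writes
the tiling number of each as a sum of products of two
Lindstr\"om--Gessel--Viennot determinants \cite{Li,GV}, and compares such sums
term by term. Lai \cite{Lai26} recently proved a weighted extension. He splits
each parallelogram further into two dented trapezoids, and applies a formula
describing how the tiling number of a dented trapezoid depends on its width.
That formula is due to Condon \cite{Co} and, with weights, to Lai \cite{Lai20}.
Both use Kuo's graphical condensation \cite{Kuo}, and Fulmek \cite{Fu} gave a
proof by determinants. The two proofs of the flipping theorem also keep track of
which pieces can be tiled.

In this paper we give a proof with no determinant, no condensation and no quoted
theorem. We record a tiling of a trapezoid as an array of integers, and average
each entry over the interval that its neighbors allow. This gives a linear
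recurrence from which the width can be scaled away. A single cut then reduces
both regions of the theorem to the same weighted hexagon. We never need to know
which pieces can be tiled, and one computation covers both ordinary and
cyclically symmetric tilings.

The six pieces of our cut already appear in \cite{By,Lai26}, and
Lemma~\ref{key} is the trapezoid formula of Condon and Lai. The reflection behind
the averaging is the Bender--Knuth involution \cite{BK}, in the form used by
Kirillov and Berenstein \cite{KB}. Our contribution is to derive the trapezoid
formula from this reflection, and to assemble the pieces in one step.

Section 2 states the theorem and describes the weighted hexagon. Section 3 proves
the lemma and then the theorem.

\section{Statement of Main Results}

We draw the triangular lattice with one family of lines horizontal. A
\emph{lozenge} consists of two unit triangles with a common side, and $M(R)$ is
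the number of tilings of a region $R$ by lozenges. Fix integers $n,x\ge0$, and
write $[n]=\{1,\dots,n\}$. For a positive integer $s$ and a set $S\subseteq[n]$,
put
\[
(s)_x=s(s+1)\cdots(s+x-1),\qquad w(S)=\prod_{s\in S}(s)_x .
\]
Empty products equal $1$.

Take an up-pointing lattice triangle of side $x$, and prolong each of its sides
by $n$ units in both directions. (If $x=0$, use the three lattice lines through
a point.) We call the six prolongations \emph{rays}. Their outer ends are the
vertices of a hexagon, and deleting the triangle from this hexagon leaves a region
$H_{n,x}$. Number the rays $1,\dots,6$ clockwise, beginning with the one that
points northwest, and label the unit segments of each ray $1,\dots,n$ going
outward. \emph{Sector} $i$ is the part of the region between rays $i$ and $i+1$,
with indices taken modulo $6$. The odd sectors are triangles of side $n$. The
even sectors are trapezoids with legs $n$ and bases $x$ and $n+x$.

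The same construction, started from a down-pointing triangle, gives a region
$\overline H_{n,x}$. There the odd sectors are the trapezoids and the even sectors
are the triangles (see Figure~\ref{fig}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(0.8cm,0cm)},y={(0.4cm,0.693cm)}]
\fill[black!65] (0,0)--(1,0)--(0,1)--cycle;
\draw[thick] (-2,3)--(0,3)--(3,0)--(3,-2)--(0,-2)--(-2,0)--cycle;
\draw (-2,0)--(3,0) (0,-2)--(0,3) (-2,3)--(3,-2);
\node at (-0.67,2.33) {$1$}; \node at (1,1) {$2$};
\node at (2.33,-0.67) {$3$}; \node at (1,-1) {$4$};
\node at (-0.67,-0.67) {$5$}; \node at (-1,1) {$6$};
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[x={(0.8cm,0cm)},y={(0.4cm,0.693cm)}]
\fill[black!65] (0,0)--(1,0)--(1,-1)--cycle;
\draw[thick] (-2,2)--(1,2)--(3,0)--(3,-3)--(1,-3)--(-2,0)--cycle;
\draw (-2,0)--(3,0) (1,-3)--(1,2) (-2,2)--(3,-3);
\node at (0,1) {$1$}; \node at (1.67,0.67) {$2$};
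\node at (2,-1) {$3$}; \node at (1.67,-2.33) {$4$};
\node at (0,-1) {$5$}; \node at (-1.33,0.67) {$6$};
\end{tikzpicture}
\caption{The sectors of $H_{n,x}$ (left) and $\overline H_{n,x}$ (right).}
\label{fig}
\end{figure}

Let $\bA=(A_1,\dots,A_6)$ and $\bB=(B_1,\dots,B_6)$ be tuples of subsets of
$[n]$, with $1\notin A_i\cap B_i$ for all $i$. From each sector $i$, remove the
unit triangles that rest on ray $i$ at the labels in $A_i$, and those that rest
on ray $i+1$ at the labels in $B_i$. The resulting regions are
$H=H_{n,x}(\bA,\bB)$ and $\overline H=\overline H_{n,x}(\bA,\bB)$. These are the
regions of \cite{By}, where $\overline H$ is obtained from $H$ by sliding two of
the long diagonals together with their holes.

The regions are \emph{cyclically symmetric} when $A_{i+2}=A_i$ and $B_{i+2}=B_i$
for all $i$. In that case $M_r$ counts the \emph{cyclically symmetric tilings},
those fixed by the rotation through $120^\circ$.

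\begin{thm}[Byun {\cite[Theorem 2.1]{By}}]\label{main}
Let $H$ and $\overline H$ be as above.

\emph{(a)} If $M(H)>0$, then
\begin{equation}\label{eqa}
\frac{M(\overline H)}{M(H)}
=\frac{\prod_{i=1,3,5}w(A_i)\,w(B_i)}{\prod_{i=2,4,6}w(A_i)\,w(B_i)}.
\end{equation}

\emph{(b)} If the regions are cyclically symmetric and $M_r(H)>0$, then
\begin{equation}\label{eqb}
\frac{M_r(\overline H)}{M_r(H)}=\frac{w(A_1)\,w(B_1)}{w(A_2)\,w(B_2)}
=\sqrt[3]{\frac{M(\overline H)}{M(H)}}.
\end{equation}
\end{thm}

\textbf{Geometric interpretation.} If the three trapezoids are narrowed to
triangles, $H$ and $\overline H$ both become the regular hexagon with holes
$H_{n,0}(\bA,\bB)$. In this hexagon, give weight $(s)_x$ to a lozenge lying across
a ray at label $s$, and weight $1$ to all other lozenges. Let $Z$ be the sum, over
its tilings, of the product of the weights. The proof will show that
\begin{equation}\label{collapse}
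M(H)=Z\prod_{i=2,4,6}\frac{w(A_i)\,w(B_i)}{w([n])},\qquad
M(\overline H)=Z\prod_{i=1,3,5}\frac{w(A_i)\,w(B_i)}{w([n])}.
\end{equation}
The same $Z$ occurs twice because, in either region, a lozenge lying across a ray
has exactly one of its halves in a trapezoid.

\section{Proof of the main theorem}

Consider the trapezoid with legs $n$, top side $x$ and bottom side $n+x$. Number
its horizontal strips $1,\dots,n$ from the top, so that strip $y$ contains $x+y$
up-pointing unit triangles. Given $P,Q\subseteq[n]$, remove the leftmost unit
triangle of each strip in $P$ and the rightmost unit triangle of each strip in
$Q$. Let $t_x(P,Q)$ be the number of tilings of what remains. If $x=0$ and
$1\in P\cap Q$, the top triangle would be removed twice, and we set $t_0(P,Q)=0$.

\begin{lem}\label{key}
For all $P,Q\subseteq[n]$,
\begin{equation}\label{eqkey}
t_x(P,Q)=\frac{w(P)\,w(Q)}{w([n])}\;t_0(P,Q).
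\end{equation}
\end{lem}

\begin{proof}
The trapezoid has $n$ more up-pointing than down-pointing unit triangles, so both
sides vanish unless $|P|+|Q|=n$. Assume this equality. List $P$ as
$p_1<\dots<p_k$ and $[n]\setminus Q$ as $r_1<\dots<r_k$.

\smallskip
\emph{Step 1: arrays.} Let $(j,y)$ denote the right side of the $j$th up-pointing
unit triangle of strip $y$. In a tiling, the lozenges with sides parallel to the
right leg line up into paths, with steps $(j,y)\to(j+1,y)$ and $(j,y)\to(j,y-1)$.
The paths start at the edges $(1,p_i)$ exposed on the left and end at the edges
$(x+r_i,r_i)$ that remain on the right leg. They are disjoint, and every such
family of disjoint paths comes from exactly one tiling.

Prolong each path forever by steps of the first kind. Let $a_{i,j}$ be the value
of $y$ at which the $i$th path passes from $j$ to $j+1$, and put $a_{i,0}=p_i$.
The $i$th path then visits $(j,y)$ exactly when $a_{i,j}\le y\le a_{i,j-1}$.
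Hence $t_x(P,Q)$ is the number $\tau_x(r)$ of integer arrays $(a_{i,j})$, with
rows $1\le i\le k$ and columns $j\ge0$, such that
\begin{align}
&a_{i,0}=p_i,\qquad a_{i,j}=r_i\quad\text{for } j\ge x+r_i,\label{ends}\\
&a_{i-1,j-1}<a_{i,j}\le a_{i,j-1}\quad\text{for } j\ge1.\label{inter}
\end{align}
Here and below, conditions and terms that refer to row $0$ or row $k+1$ are
omitted. In the exceptional case $x=0$, $1\in P\cap Q$, both counts are $0$,
because $p_1<r_1$.

We keep $p$ fixed and define $\tau_x(r)$ in this way for any sequence
$r=(r_1,\dots,r_k)$ of positive integers. It is $0$ unless $r$ is strictly
increasing.

\smallskip
\emph{Step 2: averaging.} Let $N=\sum_i(p_i-r_i)$, and let $e_i$ be the $i$th unit
vector. We claim that for strictly increasing $r$,
\begin{equation}\label{rec}
N\,\tau_x(r)=\sum_{i=1}^k(x+r_i)\,\tau_x(r+e_i).
\end{equation}
Take an array and let $j\ge1$. When the other entries are held fixed,
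\eqref{inter} confines $a_{i,j}$ to the interval with endpoints
\[
\ell_{i,j}=\max(a_{i,j+1},\,a_{i-1,j-1}+1),\qquad
h_{i,j}=\min(a_{i,j-1},\,a_{i+1,j+1}-1).
\]
Put $\delta_{i,j}=\ell_{i,j}+h_{i,j}-2a_{i,j}$ and $s_j=\sum_i a_{i,j}$. Since
$\min(\alpha,\beta-1)+\max(\beta,\alpha+1)=\alpha+\beta$, we have
$h_{i,j}+\ell_{i+1,j}=a_{i,j-1}+a_{i+1,j+1}$ for $i<k$. Also
$\ell_{1,j}=a_{1,j+1}$ and $h_{k,j}=a_{k,j-1}$. Therefore
$\sum_i\delta_{i,j}=s_{j-1}-2s_j+s_{j+1}$. The sequence $s_j$ starts at
$\sum_i p_i$ and is eventually equal to $\sum_i r_i$, so summation by parts gives
\begin{equation}\label{parts}
\sum_{j\ge1}\sum_{i=1}^k j\,\delta_{i,j}=\sum_{j\ge1}(s_{j-1}-s_j)=N.
\end{equation}
Now add \eqref{parts} over all arrays. The right side becomes $N\tau_x(r)$. On the
left, we find the total of $\delta_{i,j}$ at each position $(i,j)$.
\begin{itemize}
\item If $j<x+r_i$, then \eqref{ends} does not prescribe $a_{i,j}$. Reflecting this
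entry in the midpoint of its interval is an involution on the arrays, and it
negates $\delta_{i,j}$. The total is $0$.

\item If $j>x+r_i$, then $a_{i,j-1}=a_{i,j+1}=r_i$. The interval is a single
point, so $\delta_{i,j}=0$.

\item If $j=x+r_i$, then $\ell_{i,j}=a_{i,j}=r_i$, so $\delta_{i,j}$ counts the
integers $y$ with $r_i<y\le h_{i,j}$. Given an array and such a $y$, change row
$i$, from column $j$ on, by
\[
r_i,\ r_i,\ r_i,\ \dots\quad\longmapsto\quad y,\ r_i+1,\ r_i+1,\ \dots.
\]
This is a bijection from such pairs onto the arrays counted by $\tau_x(r+e_i)$.
Indeed, if $r_{i+1}=r_i+1$, both sets are empty, since
$h_{i,j}<a_{i+1,j+1}=r_i+1$. Otherwise every entry of row $i+1$ exceeds $r_i+1$,
while row $i-1$ equals $r_{i-1}<r_i$ from column $j-1$ on. So the only conditions
that \eqref{inter} places on the new tail are $r_i<y\le h_{i,j}$, and whenever
they hold, the old tail can be put back. The total is $\tau_x(r+e_i)$.
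\end{itemize}
This proves \eqref{rec}.

\smallskip
\emph{Step 3: scaling.} Put $\pi_x(r)=\tau_x(r)\prod_i (r_i)_x/(p_i)_x$. Since
$(x+r_i)(r_i)_x=r_i\,(r_i+1)_x$, the recurrence \eqref{rec} becomes
\[
N\,\pi_x(r)=\sum_{i=1}^k r_i\,\pi_x(r+e_i),
\]
whose coefficients do not involve $x$. Neither do the initial values. We have
$\pi_x(r)=0$ if $r$ is not strictly increasing. If $N\le0$, then, as rows weakly
decrease, $\pi_x(r)$ is $1$ for $r=p$ and $0$ otherwise. By induction on $N$,
$\pi_x(r)=\pi_0(r)=\tau_0(r)$. For our original $r$ we have
$\prod_i(r_i)_x=w([n])/w(Q)$, so this is \eqref{eqkey}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider either region, and let $x_i$ be the length of the inner base of sector
$i$. Thus $x_i=x$ for even $i$ in $H$ and for odd $i$ in $\overline H$, and
$x_i=0$ otherwise. Given a tiling, let $W_i$ be the set of labels at which a
lozenge lies across ray $i$. Once these lozenges are chosen, the sectors are
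tiled independently. So the number of tilings is
\begin{equation}\label{cut}
\sum_{W_1,\dots,W_m}\ \prod_{i=1}^{m}t_{x_i}(A_i\cup W_i,\;B_i\cup W_{i+1})
\end{equation}
with $m=6$. Here indices are taken modulo $m$, and $W_i$ runs over all subsets of
$[n]\setminus(A_i\cup B_{i-1})$. A choice that uses the apex of a triangular
sector twice contributes $0$, by our convention on $t_0$. In the cyclically
symmetric case, a symmetric tiling amounts to a choice of $W_1$ and $W_2$ together
with tilings of the first two dented sectors. So $M_r$ is given by \eqref{cut}
with $m=2$.

Let $I$ be the set of even elements of $[m]$ for $H$, and of odd elements for
$\overline H$. Apply Lemma~\ref{key} to the factors with $i\in I$. For each $i$,
exactly one of $i-1$ and $i$ lies in $I$, so each $w(W_i)$ appears exactly once.
Hence \eqref{cut} equals
\[
Z_m\prod_{i\in I}\frac{w(A_i)\,w(B_i)}{w([n])},\quad\text{where}\quad
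Z_m=\sum_{W_1,\dots,W_m}\ \prod_{i=1}^{m}w(W_i)\,t_0(A_i\cup W_i,\;B_i\cup W_{i+1}).
\]
The number $Z_m$ is the same for both regions, and $Z_6$ is the $Z$ of
\eqref{collapse}. Dividing gives \eqref{eqa} when $m=6$, and the first equality of
\eqref{eqb} when $m=2$. In the situation of (b) we have $M(H)\ge M_r(H)>0$, so the
second equality follows from \eqref{eqa}.
\end{proof}

\textbf{Remark.} If $r_i\le p_i$ for all $i$, iterating \eqref{rec} gives
\[
N!\,\tau_x(r)=f\prod_{i=1}^k(x+r_i)_{p_i-r_i}.
\]
Here $f$ counts the ways to pass from $r$ to $p$ by unit increments through
strictly increasing sequences, that is, the standard Young tableaux of a skew
shape. By way of the flagged tableaux of \cite{BJS}, this identity is the
$321$-avoiding case of Macdonald's reduced word formula \cite[(6.11)]{Mac}. That
formula has a proof by a similar recurrence \cite{HPSW} and a bijective proof
\cite{BHY}. None of these results is used above.

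A reader content to quote the Lindstr\"om--Gessel--Viennot theorem can replace
Steps 2 and 3 by Byun's rescaling of a binomial determinant, and the one-step cut
applies unchanged. Our argument is a double count, and does not give a bijection
for \eqref{eqa}. We have not treated Lai's weights, or the two reflective symmetry
classes discussed in the closing remark of \cite{By}.

\begin{thebibliography}{99}

\bibitem{BK} E. A. Bender and D. E. Knuth, \emph{Enumeration of plane partitions},
J. Combin. Theory Ser. A \textbf{13} (1972), 40--54.

\bibitem{BHY} S. C. Billey, A. E. Holroyd and B. Young, \emph{A bijective proof of
Macdonald's reduced word formula}, arXiv:1702.02936.

\bibitem{BJS} S. C. Billey, W. Jockusch and R. P. Stanley, \emph{Some combinatorial
properties of Schubert polynomials}, J. Algebraic Combin. \textbf{2} (1993),
345--374.

\bibitem{By} S. H. Byun, \emph{Lozenge tilings of hexagons with holes on three
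crossing lines}, arXiv:2008.00591.

\bibitem{CEKZ} M. Ciucu, T. Eisenk\"olbl, C. Krattenthaler and D. Zare,
\emph{Enumeration of lozenge tilings of hexagons with a central triangular hole},
J. Combin. Theory Ser. A \textbf{95} (2001), 251--334.

\bibitem{CLR} M. Ciucu, T. Lai and R. Rohatgi, \emph{Tilings of hexagons with a
removed triad of bowties}, J. Combin. Theory Ser. A \textbf{178} (2021), 105359.

\bibitem{Co} D. Condon, \emph{Lozenge tiling function ratios for hexagons with
dents on two sides}, arXiv:2002.01988.

\bibitem{DT} G. David and C. Tomei, \emph{The problem of the calissons},
Amer. Math. Monthly \textbf{96} (1989), 429--431.

\bibitem{Fu} M. Fulmek, \emph{The quotient of generating functions of lozenge
tilings for certain regions derived from hexagons, obtained with non-intersecting
lattice paths}, arXiv:2012.07168.

\bibitem{GV} I. Gessel and G. Viennot, \emph{Binomial determinants, paths, and hook
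length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

\bibitem{HPSW} Z. Hamaker, O. Pechenik, D. E. Speyer and A. Weigandt,
\emph{Derivatives of Schubert polynomials and proof of a determinant conjecture of
Stanley}, Algebr. Comb. \textbf{3} (2020), 301--307.

\bibitem{KB} A. N. Kirillov and A. D. Berenstein, \emph{Groups generated by
involutions, Gelfand--Tsetlin patterns, and combinatorics of Young tableaux},
Algebra i Analiz \textbf{7} (1995), 92--152.

\bibitem{Kuo} E. H. Kuo, \emph{Applications of graphical condensation for
enumerating matchings and tilings}, Theoret. Comput. Sci. \textbf{319} (2004),
29--57.

\bibitem{Lai20} T. Lai, \emph{Ratio of tiling generating functions of semi-hexagons
and quartered hexagons with dents}, arXiv:2006.10900.

\bibitem{Lai26} T. Lai, \emph{Snowflake $q$-flipping}, arXiv:2611.11406.

\bibitem{LR} T. Lai and R. Rohatgi, \emph{A shuffling theorem for lozenge tilings of
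doubly-dented hexagons}, arXiv:1905.08311.

\bibitem{Li} B. Lindstr\"om, \emph{On the vector representations of induced
matroids}, Bull. London Math. Soc. \textbf{5} (1973), 85--90.

\bibitem{Mac} I. G. Macdonald, \emph{Notes on Schubert Polynomials}, LaCIM,
Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem{Ma} P. A. MacMahon, \emph{Combinatory Analysis}, vol. 2, Cambridge
University Press, 1916.

\end{thebibliography}

\end{document}
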